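\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bs}{\mathbf s}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf A short proof of existence and regularity of in-plane edge
  domain walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Lund, Muratov and Slastikov proved that the renormalized energy of a
  one-dimensional edge domain wall in an ultrathin uniaxial
  ferromagnetic film has a minimizer, and that every minimizer is a
  classical solution of a nonlocal Euler-Lagrange equation, with a
  second derivative that blows up at the edge. We give a short,
  self-contained proof of this result. The equation comes from a
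  difference-of-squares identity for the stray field energy. Interior
  regularity and the blow-up are both read off from one formula,
  obtained by subtracting a ramp function from the profile. As a
  supplement, we show that for all values of the parameters the
  minimizer has no winding and is unique, up to a reflection when the
  edge is normal to the easy axis.
\end{abstract}

\section{Introduction}

In an ultrathin ferromagnetic film with an in-plane easy axis, the
magnetization follows that axis in the interior of the sample, while
the stray field forces it to be tangent to the edge \cite{hubert}. If
the two directions differ, they are joined by a boundary layer called
an {\em edge domain wall}.

The interior counterpart of this layer is the N\'eel wall. Its
existence, regularity, uniqueness and decay are well understood
\cite{melcher,cmo,cm,my}, and profiles with prescribed winding were
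studied in \cite{im}. An edge wall differs in two respects. It carries
a net magnetic charge, so its energy is infinite and must be
renormalized. Also, the normal component of the magnetization,
extended by zero outside the film, has a corner at the edge. Lund,
Muratov and Slastikov \cite{lms} overcame both difficulties and proved
that edge walls exist as energy minimizers and solve the
Euler-Lagrange equation classically. They later treated the related
problem for exchange-biased strips \cite{lms2}.

Our aim is to simplify the proof of this main result of \cite{lms},
stated as Theorems \ref{t:exist} and \ref{t:regular} below. Most of
the work in \cite{lms} concerns the stray field term. Three lemmas
establish its G\^ateaux differentiability, and a fourth converts its
derivative into a Hilbert transform by smooth approximation. The
equation is then differentiated in the sense of distributions to
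control $\theta'''$, where $\theta$ is the magnetization angle, and
another passage to Fourier space gives its pointwise form.

We replace these steps by two observations. First, the change in the
stray field energy is a difference of squares, and hence is {\em
  exactly} an $L^2$ inner product of two factors, each of which has an
obvious limit along a variation. This gives the equation at once, with
a right-hand side in $L^2$. Second, subtracting a multiple of
$\max\{x,0\}$ removes the corner. The stray field is then an explicit
logarithm plus a bounded continuous function, which gives the $C^2$
regularity, the pointwise equation and the blow-up together. No
density argument for the nonlocal term, singular integral theory or
third derivative is needed.

Several ingredients are not new. For existence we use the direct
method with the pointwise lower bound of \cite{lms}, only with a
shorter compactness step and without the Modica-Mortola
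inequality. The computation of $|\theta'(0)|$ is also that of
\cite{lms}. The second-difference form of the half-Laplacian and the
calculation of its symbol are standard \cite[Section 3]{dnpv}, as is
its use for N\'eel walls as an operator from $\dot H^1$ to $L^2$
\cite{im}.

After the main proof we settle the questions of uniqueness and winding
left open in \cite{lms}, and recover the two asymptotic results of
that paper. Here we fold and truncate the angle as in \cite{cm}. The
uniqueness proofs in \cite{cm,my,lms2}, and the one for small angles
in \cite{lms}, use convexity of the energy in the normal component of
the magnetization, which fails here for large angles. We use instead
convexity in the {\em square} of that component. This is a classical
device for Dirichlet and Gagliardo energies
\cite[Chapter 7]{ll}, \cite{bf}, and it turns out to apply to the
anisotropy term as well.

Section \ref{s:model} describes the model and section \ref{s:results}
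states the results. The main proof occupies sections \ref{s:exist} and
\ref{s:regular}. Sections \ref{s:unique} and \ref{s:nu} contain the
supplements, on which the main proof does not depend.

\section{Model}
\label{s:model}

We use the model derived in \cite{lms}. Let $x \in \R^+ = (0,\infty)$
be the distance to the edge, $\theta(x)$ the angle between the
magnetization and the easy axis, and $\beta \in (0,\pi/2]$ the angle
between the edge and that axis. Tangency at the edge means
$\theta(0) = \beta$. The admissible class is
\[
  \mathcal A := \Big\{ \theta(x) = \beta + \int_0^x g(s)\,ds \ : \
  g \in L^2(\R^+) \Big\}.
\]
This is the class $\beta + \mathring H^1_0(\R^+)$ of \cite{lms}, where
$\mathring H^1_0(\R^+)$ is the completion of $C_c^\infty(\R^+)$ in the
norm $\|\phi'\|_{L^2}$. Indeed, the derivatives of test functions are
dense in $L^2(\R^+)$, since a function orthogonal to all of them is
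constant, hence zero.

To $\theta \in \mathcal A$ we associate the function
\[
  u(x) := \sin(\theta(x) - \beta) \quad (x \ge 0), \qquad
  u(x) := 0 \quad (x < 0),
\]
which is, up to sign, the normal component of the magnetization. Fix a
smooth nonincreasing function $\eta$ with $\eta = \beta$ for $x \le 0$
and $\eta = 0$ for $x \ge 1$, and let $u_\eta$ be associated with it
in the same way. For a thin film parameter $\nu > 0$, the renormalized
energy is
\begin{equation}
  \label{E}
  E(\theta) := \int_0^\infty \left( \frac12 |\theta'|^2 + \frac12
    \sin^2\theta + \frac{\nu}{4\pi} \, \frac{u^2 - u_\eta^2}{x}
  \right) dx + \frac{\nu}{8\pi} \big( J(u) - J(u_\eta) \big),
\end{equation}
where
\begin{equation}
  \label{J}
  J(u) := \int_0^\infty \!\! \int_0^\infty \frac{(u(x) -
    u(y))^2}{(x-y)^2} \, dx \, dy
  = 2 \int_0^\infty \!\! \int_0^\infty \frac{(u(x+t) - u(x))^2}{t^2}
  \, dx \, dt.
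\end{equation}
We check in section \ref{s:exist} that $E$ is well defined on
$\mathcal A$, with values in $(-\infty,+\infty]$. Its local part is
denoted by
$E^0(\theta) := \frac12 \int_0^\infty (|\theta'|^2 + \sin^2\theta)\,dx$.

\section{Statement of results}
\label{s:results}

Throughout, $\beta \in (0,\pi/2]$ and $\nu > 0$. The first two
theorems are \cite[Theorems 1 and 2]{lms}, with the rate of blow-up
added in \eqref{edge}.

\begin{theorem}
  \label{t:exist}
  The energy $E$ attains its infimum over $\mathcal A$. Every
  minimizer is bounded and converges, as $x \to \infty$, to a point of
  $\pi\Z$.
\end{theorem}

\begin{theorem}
  \label{t:regular}
  Every minimizer $\theta$ belongs to
  $C^2(\R^+) \cap C^1([0,\infty)) \cap W^{1,\infty}(\R^+)$, and for
  all $x > 0$
  \begin{equation}
    \label{EL}
    \theta''(x) = \sin\theta(x) \cos\theta(x) + \frac{\nu}{2\pi}
    \cos(\theta(x) - \beta) \left( \frac{u(x)}{x} + \mathrm{p.v.} \!
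      \int_0^\infty \frac{u(x) - u(y)}{(x-y)^2} \, dy \right).
  \end{equation}
  Moreover,
  \begin{equation}
    \label{edge}
    |\theta'(0)| = \sin\beta, \qquad \theta''(x) = \frac{\nu}{2\pi} \,
    \theta'(0) \ln x + O(1) \quad \text{as } x \to 0^+.
  \end{equation}
  In particular, $|\theta''(x)| \to \infty$ as $x \to 0^+$.
\end{theorem}

The first supplement identifies all the minimizers.

\begin{theorem}
  \label{t:unique}
  There is a minimizer $\theta$ with $0 < \theta < \beta$ on $\R^+$
  and $\theta(x) \to 0$ as $x \to \infty$. For $\beta < \pi/2$ it is
  the only minimizer. For $\beta = \pi/2$ the minimizers are $\theta$
  and $\pi - \theta$.
\end{theorem}

\noindent This contains \cite[Theorem 4]{lms}, which gives uniqueness
for $\beta$ small depending on $\nu$, and uniform convergence to zero
as $\beta \to 0$. The second supplement is \cite[Theorem 3]{lms}, with
a rate.

\begin{theorem}
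  \label{t:nu}
  Let $\beta < \pi/2$, let $\theta_\nu$ be the minimizer, and set
  $\theta_0(x) := 2 \arctan ( e^{-x} \tan \frac{\beta}{2} )$. Then
  $\sup_{x \ge 0} |\theta_\nu - \theta_0| \le C \sqrt\nu$ for all
  $\nu \le \frac12$, with $C$ independent of $\nu$.
\end{theorem}

Besides Plancherel's theorem and basic real analysis, we use only the
elementary properties of Sobolev functions of one variable
\cite[Chapter 8]{brezis}: the product and chain rules, and the fact
that a function in $H^1(\R^+)$ is continuous on $[0,\infty)$ and tends
to zero at infinity. We write $\|\cdot\|_p$ for the $L^p$ norm,
$s_+ = \max\{s,0\}$, and $C$ for constants that may change from line
to line.

\section{Proof of Theorem \ref{t:exist}}
\label{s:exist}

For $u = u_\eta$, the numerator in the last integral of \eqref{J}
vanishes when $x \ge 1$ and is at most $C \min\{t^2,1\}$. So
$J(u_\eta)$ and $E(\eta)$ are finite. Next, we have
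\[
  V(x,\theta) := \frac14 \sin^2\theta + \frac{\nu}{4\pi} \,
  \frac{\sin^2(\theta - \beta) - u_\eta^2(x)}{x} \ge -\frac{C}{1+x^2}
  \qquad (x > 0, \ \theta \in \R).
\]
For $x \le 1$ this follows from $|u_\eta(x)| \le Cx$. For $x \ge 1$
the numerator equals $\sin\theta \sin(\theta - 2\beta)$, so that
$V \ge \frac14 \sin^2\theta - \frac{\nu}{4\pi x} |\sin\theta| \ge
-(\frac{\nu}{4\pi x})^2$. Hence each term of
\begin{equation}
  \label{split}
  E(\theta) = \int_0^\infty \left( \frac12 |\theta'|^2 + \frac14
    \sin^2\theta \right) dx + \int_0^\infty V(x,\theta) \, dx +
  \frac{\nu}{8\pi} J(u) - \frac{\nu}{8\pi} J(u_\eta)
\end{equation}
is well defined and bounded below on $\mathcal A$.

Let $(\theta_n)$ be a minimizing sequence. By \eqref{split}, a
subsequence of $(\theta_n')$ converges weakly in $L^2(\R^+)$ to some
$g$. Testing with the indicator function of $(0,x)$ shows that, along
this subsequence, $\theta_n$ converges pointwise to
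$\theta := \beta + \int_0^x g \, ds \in \mathcal A$. Weak lower
semicontinuity of the norm and Fatou's lemma, applied in
\eqref{split}, show that $\theta$ is a minimizer.

For any minimizer, \eqref{split} gives $\sin\theta \in H^1(\R^+)$, so
$\sin\theta(x) \to 0$ as $x \to \infty$. Being continuous, $\theta$
eventually stays in one component of $\{s \in \R : |\sin s| < \frac12\}$
and converges to its midpoint, which lies in $\pi\Z$. In particular,
$\theta$ is bounded. \qed

\section{Proof of Theorem \ref{t:regular}}
\label{s:regular}

Let $X$ be the space of bounded, locally absolutely continuous
functions $u : \R \to \R$ with $u' \in L^2(\R)$. It contains the
function $u$ associated with any $\theta \in \mathcal A$. For
$u \in X$, $t > 0$ and $n > 1$, set
\begin{gather}
  \label{D}
  D_t u(x) := 2u(x) - u(x+t) - u(x-t) = \int_0^t \big( u'(x-s) -
  u'(x+s) \big) \, ds, \\
  \label{Ln}
  \Lambda_n u(x) := \frac1\pi \int_{1/n < |x-y| < n} \frac{u(x) -
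    u(y)}{(x-y)^2} \, dy = \frac1\pi \int_{1/n}^n \frac{D_t u(x)}{t^2}
  \, dt.
\end{gather}

\begin{lemma}
  \label{l:main}
  For $u \in X$, the functions $\Lambda_n u$ converge in $L^2(\R)$ as
  $n \to \infty$. The limit $\Lambda u$ is linear in $u$ and satisfies
  \begin{equation}
    \label{iso}
    \|\Lambda u\|_2 = \|u'\|_2, \qquad \int_\R u' \, \Lambda u \, dx = 0.
  \end{equation}
  If $v \in X$ and $v - u$ has compact support, then
  \begin{equation}
    \label{squares}
    \iint_{\R^2} \frac{(v(x) - v(y))^2 - (u(x) - u(y))^2}{(x-y)^2} \,
    dx \, dy = 2\pi \int_\R (v - u) \, \Lambda (v + u) \, dx,
  \end{equation}
  and the double integral converges absolutely.
\end{lemma}

\begin{proof}
  By \eqref{D}, the Fourier transform of $D_t u$ is
  $-2i k^{-1} (1 - \cos kt) \, \widehat{u'}(k)$. Therefore
  \[
    \widehat{\Lambda_n u}(k) = -i \sgn(k) \, \widehat{u'}(k) \cdot
    \frac2\pi \int_{|k|/n}^{n|k|} \frac{1 - \cos s}{s^2} \, ds.
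  \]
  For $k \ne 0$ the last factor increases to $1$. Plancherel's theorem
  gives the convergence and \eqref{iso}, since $\sgn(k)$ is odd and
  $|\widehat{u'}(k)|^2$ is even.

  With $p = v + u$ and $q = v - u$, the numerator in \eqref{squares}
  is $(p(x) - p(y))(q(x) - q(y))$. Absolute convergence follows from
  \[
    \int_\R |p(x+t) - p(x)| \, |q(x+t) - q(x)| \, dx \le \min \big\{
    t^2 \|p'\|_2 \|q'\|_2, \ 4 \|p\|_\infty \|q\|_1 \big\}.
  \]
  By symmetry in $x$ and $y$, the integral over
  $\{1/n < |x-y| < n\}$ equals $2\pi \int_\R q \, \Lambda_n p \, dx$.
  Now let $n \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:regular}]
  {\em Step 1: the equation in $L^2$.} Let $\theta$ be a minimizer, so
  that all terms in \eqref{split} are finite. Take
  $\phi \in C_c^\infty(\R^+)$ and let $u_\eps$ be associated with
  $\theta + \eps\phi$. Apply \eqref{squares} with $v = u_\eps$. The
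  quadrant $\{x,y > 0\}$ contributes $J(u_\eps) - J(u)$ to the
  left-hand side, and the rest of the plane contributes
  $2 \int_0^\infty (u_\eps^2 - u^2) \, x^{-1} dx$. Comparing with
  \eqref{E}, we obtain the exact identity
  \[
    E(\theta + \eps\phi) - E(\theta) = E^0(\theta + \eps\phi) -
    E^0(\theta) + \frac\nu4 \int_\R (u_\eps - u) \, \Lambda (u_\eps +
    u) \, dx.
  \]
  As $\eps \to 0$, dominated convergence gives
  $(u_\eps - u)/\eps \to \phi \cos(\theta - \beta)$ and
  $u_\eps' \to u'$ in $L^2$. By \eqref{iso}, also
  $\Lambda(u_\eps + u) \to 2 \Lambda u$ in $L^2$. We may thus divide
  by $\eps$ and pass to the limit, which is zero by minimality. This
  says that
  \begin{equation}
    \label{ELweak}
    \theta'' = \sin\theta \cos\theta + \frac\nu2 \cos(\theta - \beta)
    \, \Lambda u
  \end{equation}
  weakly on $\R^+$. The right-hand side is in $L^2(\R^+)$, so
  $\theta' \in H^1(\R^+)$. Hence
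  $\theta \in C^1([0,\infty)) \cap W^{1,\infty}(\R^+)$ and $\theta'$
  tends to zero at infinity. Multiply \eqref{ELweak} by $\theta'$ and
  integrate over $\R^+$. The last term gives
  $\frac\nu2 \int_\R u' \Lambda u \, dx = 0$, and what remains is
  $|\theta'(0)|^2 = \sin^2\beta$.

  \medskip

  {\em Step 2: removing the corner.} On $\R^+$ the function
  $u' = \theta' \cos(\theta - \beta)$ belongs to $H^1$ and has the
  boundary value $a := \theta'(0)$. So $r(x) := u(x) - a x_+$ is of
  class $C^1$ on all of $\R$, with $r'' \in L^2(\R)$. By the
  Cauchy-Schwarz inequality,
  $|r'(x-s) - r'(x+s)| \le \|r''\|_2 \sqrt{2s}$. For $x, t > 0$ we
  therefore have, computing as in \eqref{D},
  \[
    D_t u(x) = D_t r(x) - a (t - x)_+, \qquad |D_t r(x)| \le C t^{3/2},
    \qquad |D_t u(x)| \le 4.
  \]
  Thus $t^{-2} D_t u(x)$ is integrable over $t \in \R^+$, and
  \eqref{Ln} converges at every $x > 0$. Its pointwise limit agrees
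  almost everywhere with its $L^2$ limit, so we may take
  \begin{equation}
    \label{field}
    \pi \Lambda u(x) = -a \int_0^1 \frac{(t - x)_+}{t^2} \, dt +
    \int_0^1 \frac{D_t r(x)}{t^2} \, dt + \int_1^\infty \frac{D_t
      u(x)}{t^2} \, dt \qquad (x > 0).
  \end{equation}
  The first term equals $a (\ln x + 1 - x)$ for $x \le 1$ and zero for
  $x \ge 1$. The other two are bounded, and continuous in $x$ by
  dominated convergence.

  The right-hand side of \eqref{ELweak} is therefore continuous on
  $\R^+$, so $\theta \in C^2(\R^+)$ and \eqref{ELweak} holds at every
  point. This is \eqref{EL}, because in the limit of \eqref{Ln} the
  region $y < 0$ contributes $u(x)/x$ to $\pi \Lambda u(x)$ and the
  region $y > 0$ contributes the principal value. Finally, inserting
  \eqref{field} and $\cos(\theta - \beta) = 1 + O(x^2)$ into
  \eqref{ELweak} gives the expansion in \eqref{edge}, in which
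  $\theta'(0) \ne 0$ by Step 1.
\end{proof}

\section{Proof of Theorem \ref{t:unique}}
\label{s:unique}

{\em Step 1: a minimizer with values in $[0,\beta]$.} Let $\theta_1$
be any minimizer, with associated function $u_1$. Set
$d := \dist(\theta_1 - \beta, \pi\Z)$ and
$\theta := (\beta - d)_+ \in \mathcal A$. Then
\[
  |\theta'| \le |\theta_1'|, \qquad 0 \le \theta \le \dist(\theta_1,
  \pi\Z), \qquad u = -\min\{ |u_1|, \sin\beta \},
\]
where the middle bound is the triangle inequality. No term of
\eqref{E} increases when $\theta_1$ is replaced by $\theta$. So
$\theta$ is a minimizer with values in $[0,\beta]$, and it tends to
zero by Theorem \ref{t:exist}.

\medskip

{\em Step 2: the bounds are strict.} We have $-\sin\beta \le u \le 0$
on $\R$, and both bounds are limits of $u$ at infinity. Let $x_0 > 0$,
and recall that
$\pi \Lambda u(x_0) = \int_0^\infty t^{-2} D_t u(x_0) \, dt$.

If $\theta(x_0) = \beta$, then $u$ is maximal at $x_0$ and
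$\Lambda u(x_0) > 0$. By \eqref{ELweak}, $\theta''(x_0) > 0$, which is
impossible at a maximum. If $\theta(x_0) = 0$, then
$\Lambda u(x_0) < 0$. For $\beta < \pi/2$ this gives
$\theta''(x_0) < 0$, which is impossible at a minimum. For
$\beta = \pi/2$, equation \eqref{ELweak} reads
$\theta'' = (\cos\theta + \frac\nu2 \Lambda u) \sin\theta$, and so has
the form $\theta'' = b(x) \theta$ with $b$ continuous on $\R^+$. Then
$\theta(x_0) = \theta'(x_0) = 0$ forces $\theta \equiv 0$, contrary to
$\theta(0) = \beta$. Hence $0 < \theta < \beta$ on $\R^+$.

\medskip

{\em Step 3: convexity in $u^2$.} Let $\theta_2$ be any minimizer, with
associated function $u_2$. With $\theta$ as above, define
\[
  \bs := \tfrac{1}{\sqrt2} \big( \sin(\beta - \theta), \, \sin(\beta -
  \theta_2) \big), \qquad
  \bc := \tfrac{1}{\sqrt2} \big( \cos(\beta - \theta), \, \cos(\beta -
  \theta_2) \big).
\]
Since $|\bs|^2 + |\bc|^2 = 1$, we may write
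$(|\bc|, |\bs|) = (\cos\varphi, \sin\varphi)$ with
$\varphi \in [0,\pi/2]$. The angle is a Lipschitz function on a quarter
circle, so $\bar\theta := \beta - \varphi \in \mathcal A$. Its
associated function is $\bar u = -|\bs|$, and
$\bar u^2 = \frac12 (u^2 + u_2^2)$. The reverse triangle inequality in
$\R^2$ gives
\begin{align*}
  |\bar\theta'|^2 = (|\bs|')^2 + (|\bc|')^2
  & \le |\bs'|^2 + |\bc'|^2 = \tfrac12 \big( |\theta'|^2 +
    |\theta_2'|^2 \big), \\
  \sin^2\bar\theta = \big( |\bc| \sin\beta - |\bs| \cos\beta \big)^2
  & \le |\bc \sin\beta - \bs \cos\beta|^2 = \tfrac12 \big( \sin^2\theta
    + \sin^2\theta_2 \big), \\
  (\bar u(x) - \bar u(y))^2
  & \le |\bs(x) - \bs(y)|^2 = \tfrac12 (u(x) - u(y))^2 + \tfrac12
    (u_2(x) - u_2(y))^2.
\end{align*}
Thus $E(\bar\theta) \le \frac12 (E(\theta) + E(\theta_2)) = \min E$.
By minimality and continuity, the last of the three inequalities is an
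equality for all $x, y > 0$. Hence $\bs(x)$ and $\bs(y)$ are parallel.
By Theorem \ref{t:exist},
$\bs(y) \to \frac{\sin\beta}{\sqrt2} (1, \pm 1)$ as $y \to \infty$,
and so $|u_2| = |u|$.

It follows that
$\dist(\theta_2 - \beta, \pi\Z) = \beta - \theta \in (0,\pi/2)$ on
$\R^+$. Since $\theta_2$ is continuous and $\theta_2(0) = \beta$,
either $\theta_2 = \theta$ or $\theta_2 = 2\beta - \theta$. The latter
function tends to $2\beta$, which lies in $\pi\Z$ only if
$\beta = \pi/2$. In that case $\pi - \theta$ is indeed a minimizer,
because the reflection replaces $u$ by $-u$ and preserves $E^0$. \qed

\section{Proof of Theorem \ref{t:nu}}
\label{s:nu}

Write $E^\nu$ for the energy \eqref{E}, so that
$E^\nu = (1-\nu) E^0 + \nu E^1$. By \eqref{split}, $E^1$ is bounded
below. Also $E^1(\theta_0) < \infty$, because $\theta_0$ is smooth and
decays exponentially together with its derivative. Minimality of
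$\theta_\nu$ gives
\[
  (1-\nu) \big( E^0(\theta_\nu) - E^0(\theta_0) \big) \le \nu \big(
  E^1(\theta_0) - E^1(\theta_\nu) \big) \le C\nu.
\]
Both profiles go from $\beta$ to $0$, and for such a profile
$E^0(\theta) = 1 - \cos\beta + \frac12 \|\theta' + \sin\theta\|_2^2$.
Since $\theta_0' + \sin\theta_0 = 0$, the function
$f := \theta_\nu' + \sin\theta_\nu$ satisfies $\|f\|_2^2 \le C\nu$. Let
$w := \theta_\nu - \theta_0$. Both profiles take values in
$[0,\beta]$, so
\[
  w w' = f w - w (\sin\theta_\nu - \sin\theta_0) \le f w - w^2
  \cos\beta \le \frac{f^2}{4\cos\beta}.
\]
Integrating from $w(0) = 0$, we obtain $w^2 \le C\nu$ on $[0,\infty)$.
\qed

\section{Discussion}

The proof of Theorem \ref{t:regular} uses only that the energy is
finite and that its first variation vanishes. It therefore also covers
finite-energy critical points with winding, such as those suggested by
the simulations in \cite{lms}. By Theorem \ref{t:unique}, these are
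never global minimizers. We have not addressed monotonicity, the rate
of decay at infinity, or minimality under two-dimensional
perturbations.

\end{document}
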